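\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\renewcommand{\thetable}{\Roman{table}}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\PU}{\mathsf{PU}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\medskip\noindent\emph{Case $(\ell_-,\ell_+)=(#1)$.}}

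\begin{document}

\title[Cohomogeneity One Manifolds of Dimension Six]{A direct determination of the 6-dimensional\\ cohomogeneity one manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Hoelscher's theorem listing the closed simply connected 6-manifolds that admit a cohomogeneity one action. The proof does not use the classification of such actions in any dimension.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth action of a compact Lie group has cohomogeneity one when its principal orbits are hypersurfaces. Such an action is encoded by a few isotropy groups. This has made cohomogeneity one manifolds a standard source of examples in Riemannian geometry, notably in the study of non-negative and positive curvature \cite{GZ,GWZ}. The isotropy groups do not, however, display the underlying manifold.

The actions in dimensions 3 and 4 were studied by Neumann \cite{Ne} and Parker \cite{Pa}. Hoelscher \cite{Ho1} classified those on closed simply connected manifolds of dimensions 5, 6 and 7, and in \cite{Ho2} he went on to prove the following theorem.

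\begin{main}[Hoelscher]\label{main}
A closed simply connected 6-manifold admits a cohomogeneity one action if and only if it is diffeomorphic to
\begin{enumerate}
\item[i.] a compact symmetric space,
\item[ii.] the nontrivial linear $S^4$ bundle over $S^2$,
\item[iii.] a nontrivial bundle over $S^2$ with fiber $\CP^2$ and group $\PU(3)=\SU(3)/\Z_3$, or
\item[iv.] a linear $S^2$ bundle with group $\SO(2)$ over $\CP^2$ or $S^2\times S^2$.
\end{enumerate}
\end{main}

The proof in \cite{Ho2} is the only one we know of, and it has two stages. The first is the equivariant classification in dimension six from \cite{Ho1}, together with the lower-dimensional classifications for product actions. The second identifies the six infinite families that remain. It uses an explicit family of actions on $S^3\times S^3$, spectral sequence computations of Euler classes, and fundamental groups of principal bundles. That every bundle in the list occurs is read off from these computations.

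We replace both stages by one short argument. Since only the manifold matters, we choose an acting group of least dimension, and a dimension count leaves four kinds of groups. For $S^3\times T^2$, which carries the family with the most parameters, van Kampen's theorem shows that $S^3$ acts freely, and this identifies the manifold. For the other groups, either the action is built from one of seven linear models or a single lemma exhibits the manifold as a sphere bundle. Every bundle that this lemma can produce is on the list, so we never need to know which one we have. The converse is one construction: all the bundles in the theorem reduce to circle bundles, and these are homogeneous. What we do not recover is the finer information in \cite{Ho1,Ho2}, namely the list of all actions and the bundle that belongs to each.

Several ingredients come from earlier work. The plan of finding first the group and then the singular isotropy groups is that of \cite{Ho1}, as is the use of the fundamental group to control the center; see also \cite{PS} for the nearly K\"ahler case. Lemma \ref{pi1} is from \cite{GWZ,Ho1}. Lemma \ref{sphere} combines the familiar doubles and sum actions with the non-primitivity bundle, the main tool of \cite{Ho2}. A freely acting normal $S^3$ is used to identify principal orbits in \cite{GWZ}.

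Section \ref{prelims} contains the structure theory, three lemmas and the linear models, which are collected in Table \ref{models}. Section \ref{proof} treats the four kinds of groups in turn and then the converse.

\section{Cohomogeneity One Manifolds}\label{prelims}

From now on $M$ is a closed simply connected 6-manifold on which a compact Lie group $G$ acts with cohomogeneity one. We may take $G$ connected. A subscript $0$ marks an identity component. We write $S(V)$ and $\PP(V)$ for the unit sphere and the complex projective space of $V$. The unit quaternions $S^3\subset\HH$ are identified with $\SU(2)$ so that $S^1=\set{e^{i\theta}}$ is diagonal.

\subsection{Basic Structure}

We use the following standard facts; see \cite[Sec.~1]{GZ} and \cite[Sec.~1]{GWZ}. The orbit space $M/G$ is a closed interval. For an invariant metric, a shortest geodesic between the two non-principal orbits has isotropy groups $K^-$ and $K^+$ at its ends and a fixed isotropy group $H$ in between. If $V_\pm$ are the normal spaces to the orbits at the ends, then $K^\pm/H=S(V_\pm)=S^{\ell_\pm}$, and $M$ is the union of two disk bundles over $G/K^\pm$ with common boundary $G/H$. Every transitive action of a compact Lie group on a sphere is equivalent to an orthogonal one, and the \emph{group diagram} $G\supset K^-,K^+\supset H$ determines $M$ up to equivariant diffeomorphism. Without changing $M$ we may interchange $K^-$ and $K^+$, conjugate the whole diagram, or conjugate $K^+$ alone by an element of $N(H)_0$.

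\begin{lem}\label{pi1}
We have $\ell_\pm\ge1$, and hence $K^\pm=K^\pm_0H$. Let $\alpha_\pm$ generate the image of $\pi_1(K^\pm/H)$ in $\pi_1(G/H)$. Then:
\begin{enumerate}
\item[(a)] every element of $\pi_1(G/H)$ has the form $\alpha_-^a\alpha_+^b$;
\item[(b)] $H$ is generated by $H\cap K^-_0$ and $H\cap K^+_0$;
\item[(c)] if $\ell_+\ge2$, then $H\cap K^+_0=H_0$ and $K^-$ is connected; if also $\ell_-\ge2$, then $K^+$ and $H$ are connected too.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell_\pm=0$, then $G/K^\pm$ is a closed one-sided hypersurface, contrary to $\pi_1(M)=1$. So $\pi_1(G/H)\to\pi_1(G/K^\pm)$ is onto with kernel $\grp{\alpha_\pm}$, and van Kampen's theorem gives (a). Applying the surjection $\pi_1(G/H)\to H/H_0$ gives (b). If $\ell_+\ge2$, then $K^+_0/(H\cap K^+_0)$ is simply connected, so $H\cap K^+_0=H_0$. Now (b) gives $H\subset K^-_0$, and (c) follows.
\end{proof}

\subsection{Small homogeneous spaces}

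Every compact connected Lie group has a finite cover $G'\times T^r$ with $G'$ simply connected. The next lemma is classical. In it $G/H$ may be any homogeneous space.

\begin{lem}\label{homog}
Let $G=G'\times T^r$ act almost effectively on $G/H$, where $\dim G/H\le5$, and suppose that no proper closed connected subgroup is transitive. Then $\pi_1(G/H)$ maps onto $\Z^r$, and $H_0\subset G'$. Unless $G'$ is trivial, $G'/H_0$ is one of the following spaces of dimension $n$:
\[
\begin{array}{ll}
n=2,3: & S^3/S^1,\quad S^3/\set{1};\\
n=4: & (S^3\times S^3)/T^2,\quad \SU(3)/\U(2),\quad \Spin(5)/\Spin(4);\\
n=5: & (S^3\times S^3)/\text{a circle},\quad \SU(3)/\SU(2),\quad \SU(3)/\SO(3).
\end{array}
\]
\end{lem}

\begin{proof}
The space $G/H$ fibers over the $r$-torus $G/G'H$ with connected fibers, once we know that $H_0\subset G'$. But if $H_0$ projected onto a nontrivial subtorus of $T^r$, with complement $T'$, then $G'\times T'$ would be transitive. This proves the first two claims. For the same reason $H_0$ does not project onto a simple factor of $G'$.

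The isotropy representation embeds the Lie algebra $\fh$ of $H$ in $\fso(n)\subset\fso(5)$. Since $\fsu(3)$ has no faithful representation on $\R^5$, the algebra $\fh$ is abelian of dimension at most 2 or is one of $\fsu(2)$, $\fu(2)$, $\fso(4)$, $\fso(5)$. In the last case $G/H_0$ has constant curvature, so it is $\Spin(6)/\Spin(5)$, where the proper subgroup $\SU(3)$ is transitive. Hence $\dim\fh\le6$ and $\dim G'\le11$, so $G'$ is a power of $S^3$ or one of $\SU(3)$, $\Spin(5)$, $\SU(3)\times S^3$.

The semisimple part of $\fh$ projects to zero in every $S^3$ factor. This excludes $\SU(3)\times S^3$, which would require $\fh=\fso(4)\subset\fsu(3)$. If $G'$ is a power of $S^3$, it shows that $\fh$ is abelian, so $\dim G'\le7$ and we obtain the four listed quotients of $S^3$ and $S^3\times S^3$. For $\Spin(5)$ we need $\dim\fh\ge5$, so $\fh=\fso(4)$. For $\SU(3)$ we need $\dim\fh\ge3$, so $\fh=\fu(2)$ or $\fsu(2)$. The representations of these algebras on $\R^5$ and $\C^3$ give exactly the listed embeddings.
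\end{proof}

Applying this to a transitive group of least dimension, we see that a simply connected homogeneous space of a compact group, if of dimension at most 4, is a point or one of $S^2$, $S^3$, $S^2\times S^2$, $\CP^2$, $S^4$.

\subsection{Non-primitive actions}

Let $L\subset G$ be a closed subgroup containing $K^\pm$, possibly $G$ itself, and let $L$ act on a manifold $F$ with diagram $L\supset K^-,K^+\supset H$. Then $G\times_LF$ has the same diagram as $M$, so
\begin{equation}\label{bundle}
M\simeq G\times_LF,
\end{equation}
a bundle over $G/L$ with fiber $F$ and group $L$.

\begin{lem}\label{sphere}
The manifold $M$ is on the list of Theorem \ref{main} if either
\begin{enumerate}
\item[(a)] $K^-_0=K^+_0$, or
\item[(b)] $K^-\cap K^+=H$, and $K^\pm$ lie in a closed connected $L\subset G$ with $\dim L/H=\ell_-+\ell_+$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a) we have $K^-=K^+$, and \eqref{bundle} holds with $L=K^\pm$ and $F=S(V_-\oplus\R)$.

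In case (b) the maps $K^\mp/H\to L/K^\pm$ are embeddings between closed connected manifolds of equal dimension, hence diffeomorphisms. So $L/K^\pm=S(W_\pm)$ for orthogonal representations $W_\pm$ of $L$. Let $w_\pm\in S(W_\pm)$ have isotropy group $K^\pm$. As $K^-$ is transitive on $S(W_+)$, the group $L$ is transitive on $S(W_-)\times S(W_+)$. It therefore acts on $F=S(W_-\oplus W_+)$ with cohomogeneity one, and the isotropy groups along the quarter circle from $w_-$ to $w_+$ are $K^-$, $H$ and $K^+$. Again \eqref{bundle} holds, now with $\dim F\ge3$.

In both cases $M$ is a linear sphere bundle over $B=G/L$, with $\dim B\le4$. Since $M$ is simply connected, so is $B$, and $L$ is connected. If $B$ is a point, then $M=S^6$. If $B=S^2$, then $M$ is $S^2\times S^4$ or the bundle (ii), since $\pi_1(\SO(5))=\Z_2$. If $B=S^3$, then $M=S^3\times S^3$, since $\pi_2(\SO(4))=0$. If $\dim B=4$, we are in case (a) with $V_-=\R^2$, so the group is $\SO(2)$. Such a bundle is trivial over $S^4$ and is of type (iv) over $\CP^2$ or $S^2\times S^2$.
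\end{proof}

\subsection{Linear models}

Table \ref{models} lists seven well-known actions. We put
\[
T=S^1\times S^1,\qquad \Delta=\set{(g,g)\mid g\in S^3},\qquad C_i=\set{e^{i\theta}},\qquad C_j=\set{e^{j\theta}}.
\]
In rows 2 and 3 each factor of the group acts on its own summand, with $z\in S^1$ acting on $\C$ by $z^p$ for some $p\in\Z$. In rows 4 and 5 the group acts on $\HH$ by $x\mapsto gxh^{-1}$, and $\Gr_2^+$ is the Grassmannian of oriented planes. In rows 6 and 7 it acts on $\im\HH$ by conjugation, and $S^4$ is the unit sphere in the traceless symmetric endomorphisms of $\im\HH$.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & Group & Manifold & Geodesic & $K^\pm$ & $H$\\
\hline\hline
1 & $\SU(3)$ & $\PP(\C^3\oplus\C)$ & $[ce_1:s]$ & $\U(2),\ \SU(3)$ & $\SU(2)$\\
\hline
2 & $S^3\times S^1$ & $\PP(\C^2\oplus\C)$ & $[ce_1:s]$ & $T,\ S^3\times S^1$ & $\set{(z^p,z)}$\\
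\hline
3 & $S^3\times S^3$ & $\PP(\C^2\oplus\C^2)$ & $[ce_1:se_1]$ & $S^1\times S^3,\ S^3\times S^1$ & $\set{(z,z)}$\\
\hline
4 & $S^3\times S^3$ & $\Gr_2^+(\HH\oplus\R e)$ & $1\wedge(ci+se)$ & $T,\ \Delta$ & $\set{(z,z)}$\\
\hline
5 & $S^3\times S^3$ & $\PP(\HH\otimes_\R\C)$ & $[c+\sqrt{-1}\,si]$ & $\set{(g,\pm g)},\ T$ & $\set{(z,\pm z)}$\\
\hline
6 & $S^3$ & $\PP(\im\HH\otimes_\R\C)$ & $[cj+\sqrt{-1}\,sk]$ & $C_j\grp{i},\ C_i$ & $\grp{i}$\\
\hline
7 & $S^3$ & $S^4$ & $\lambda_i\ge\lambda_k\ge\lambda_j$ & $C_i\grp{j},\ C_j\grp{i}$ & $\grp{i,j}$\\
\hline
\end{tabular}
\medskip
\caption{{\bf Linear models.} Here $c=\cos t$ and $s=\sin t$, with $0\le t\le\pi/2$ in rows 1--4 and $0\le t\le\pi/4$ in rows 5 and 6. The arc in row 7 consists of endomorphisms that are diagonal in the basis $i,j,k$, with eigenvalues ordered as shown.}\label{models}
\end{table}

Each geodesic in the table is normal to the orbits and meets each of them once. In rows 1--3 the orbit of $[v:w]$ is determined by $|v|:|w|$. In row 4 every plane contains a unit vector of $\HH$, and in rows 5 and 6 every line is spanned by some $x+\sqrt{-1}\,y$ with $x\perp y$ and $|x|\ge|y|$; in these three rows the group is transitive on orthonormal pairs. Row 7 is the spectral theorem. The last two columns are the stabilizers of the ends and of the interior points.

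\section{Proof of Theorem \ref{main}}\label{proof}

Among the compact connected groups acting on $M$ with cohomogeneity one, choose $G$ of least dimension, and pass to a finite cover $G'\times T^r$. Then Lemma \ref{homog} applies to the principal orbit $G/H$. By Lemma \ref{pi1}(a), at least $r$ of the two numbers $\ell_\pm$ equal 1, and in particular $r\le2$. Since $\dim G'/H_0=5-r$, we are in one of the four situations below. In each we show that $M$ is on the list.

\subsection{Actions of $S^3\times T^2$}

Here $H$ is finite and $\ell_\pm=1$. We claim that the normal subgroup $S^3$ acts freely on $M$.

Let $\rho$ be the projection of $G$ onto the 2-torus $\bar T=G/S^3H$, and consider the fibration
\[
S^3/(S^3\cap H)\to G/H\to\bar T.
\]
By Lemma \ref{pi1}(a) the images of $\alpha_\pm$ generate $\pi_1(\bar T)=\Z^2$. They are therefore a basis, and by the same statement $\pi_1(G/H)\to\pi_1(\bar T)$ is injective. As $\pi_2(\bar T)=0$, the fiber is simply connected, so $S^3\cap H=1$. Since a basis element is not a proper multiple, the covering of circles $K^\pm/H\to\rho(K^\pm)$ has degree one. Thus $K^\pm\cap S^3H=H$, so $K^\pm\cap S^3=1$, and the claim follows.

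The torus $\bar T=\rho(K^-)\times\rho(K^+)$ acts on the 3-manifold $M/S^3$ with diagram
\[
\bar T\ \supset\ \rho(K^-),\ \rho(K^+)\ \supset\ 1.
\]
This is the diagram of the standard torus action on $S^3\subset\C^2$. So $M$ is a principal $S^3$ bundle over $S^3$, and $M\simeq S^3\times S^3$ because $\pi_2(S^3)=0$.

\subsection{Actions of $G'\times S^1$}

Here $H_0$ contains a maximal torus of $G'$, and we may assume $\ell_-=1$. If $\ell_\pm=1$, the line orthogonal to $\fh$ in the Lie algebra of $K^\pm$ commutes with $\fh$, and hence $K^\pm_0=H_0\times S^1$. So Lemma \ref{sphere}(a) applies when $\ell_+=1$.

Let $\ell_+\ge2$. By Lemma \ref{pi1}(c) we have $K^-=H_0\times S^1$, so $H=H_0\times\Z_m$ for some $m$. The sphere $K^+_0/H_0$ does not fiber over a circle, so $K^+_0\subset G'$. The diagram is therefore
\[
G'\times S^1\ \supset\ H_0\times S^1,\ K^+_0\times\Z_m\ \supset\ H_0\times\Z_m,
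\]
and Lemma \ref{sphere}(b) applies with $L=K^+_0\times S^1$.

\subsection{Actions of $\SU(3)$}

If $H_0=\SO(3)$, the isotropy representation is irreducible, so $K^+=G$ and $G/H=S^5$. This is impossible, since $\pi_2(G/H)=\Z_2$. Hence $H_0=\SU(2)$. The isotropy representation is then $\R\oplus\C^2$, and the only larger connected subgroups are $\U(2)$ and $G$. Either Lemma \ref{sphere}(a) applies, or we may assume $K^-_0=\U(2)$ and $K^+=G$. In the latter case $K^-$ and $H$ are connected by Lemma \ref{pi1}(c), and $M\simeq\CP^3$ by row 1 of Table \ref{models}.

\subsection{Actions of $S^3\times S^3$}

Here $H_0$ is a circle, and $K^\pm\ne G$ because $\pi_2(G/H)=\Z$. According as $\ell_\pm$ is 1, 2 or 3, the group $K^\pm_0$ is
\begin{enumerate}
\item[(1)] a maximal torus,
\item[(2)] a factor of $G$ or the graph of an inner automorphism of $S^3$, or
\item[(3)] the product of one factor with a circle in the other.
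\end{enumerate}
There are no other proper closed connected subgroups of dimension at least 2. In (3), $H_0$ projects isomorphically onto the circle, since $K^\pm_0/H_0$ is simply connected.

We arrange that $\ell_-\le\ell_+$, that $H_0\subset T$, and that $K^-_0=T$ if $\ell_-=1$. If $\ell_+=3$, we order the factors so that $K^+_0=S^3\times S^1$ and $H_0=\set{(z^p,z)}$. By Lemma \ref{pi1}(c), all groups are connected in the first three cases below, and $K^-=T$ in the next two.

\case{3,3} Either Lemma \ref{sphere}(a) applies, or $K^-=S^1\times S^3$ and $p=\pm1$. Conjugating by $(j,1)$ if necessary, we have $p=1$, and $M\simeq\CP^3$ by row 3.

\case{2,3} The group $K^-\simeq S^3$ contains $H$, so its projection to the second factor is nontrivial and hence an isomorphism. Therefore $K^-\cap K^+$ is a circle, which must be $H$. Lemma \ref{sphere}(b) applies with $L=G$.

\case{2,2} A graph meets each factor trivially, so $K^\pm$ are the same factor or are both graphs. In the second case the two automorphisms agree on $S^1$, so they differ by conjugation with an element of $S^1$. Thus $K^\pm$ are conjugate under $T\subset N(H)_0$. We may then assume $K^-=K^+$, and Lemma \ref{sphere}(a) applies.

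\case{1,3} Since $H\subset T\subset K^+_0$, both $K^+$ and $H$ are connected. By row 2 and \eqref{bundle} with $L=S^3\times S^1$, the manifold $M$ is a $\CP^2$ bundle over $S^2$ with group $\PU(3)$. So it is $S^2\times\CP^2$ or is of type (iii).

\case{1,2} If $K^+_0$ is a factor, say $S^3\times1$, then $H=S^1\times\Z_m$ and $K^+=S^3\times\Z_m$. Lemma \ref{sphere}(b) applies with $L=S^3\times S^1$. Otherwise conjugate so that $K^+_0=\Delta$ and $H_0=\set{(z,z)}$. Then $K^-$ is still $T$, the only maximal torus containing $H_0$. As $H$ lies in $T$ and normalizes $\Delta$, it is $\set{(z,z)}$ or $\set{(z,\pm z)}$. By rows 4 and 5, $M$ is one of the symmetric spaces $\Gr_2^+(\R^5)$ and $\CP^3$.

\case{1,1} By Lemma \ref{sphere}(a) we may assume $K^-_0\ne K^+_0$. A circle lying in two maximal tori lies in a factor, so let $H_0=S^1\times1$ and $K^\pm_0=S^1\times C_\pm$, with distinct circles $C_\pm\subset S^3$. By Lemma \ref{pi1}(b), $H=S^1\times\Gamma$, where $\Gamma$ is generated by $\Gamma\cap C_-$ and $\Gamma\cap C_+$. Note that $\Gamma$ normalizes both circles. If $\Gamma\subset\set{\pm1}$, we conjugate $C_+$ to $C_-$ within $1\times S^3\subset N(H)_0$ and use Lemma \ref{sphere}(a).

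Otherwise we may assume that $\Gamma\cap C_-$ contains some $\gamma\ne\pm1$. Then $\gamma$ normalizes $C_+$ without lying in it, so $\gamma$ is an imaginary unit orthogonal to $C_+$. After conjugation, $\gamma=i$, $C_-=C_i$ and $C_+=C_j$. Since $C_i\cap N(C_j)=\grp{i}$ and $C_j\cap N(C_i)=\grp{j}$, the group $\Gamma$ is $\grp{i}$ or $\grp{i,j}$. Apply \eqref{bundle} with $L=S^1\times S^3$, where $S^1$ acts trivially on the fiber and $S^3$ acts as in row 6 or 7. This gives $M\simeq S^2\times\CP^2$ or $M\simeq S^2\times S^4$.

\subsection{The converse}

By Cartan's list \cite[Ch.~X]{He}, the compact simply connected symmetric spaces of dimension 6 are $\CP^3$, $\Gr_2^+(\R^5)$, $S^6$, $S^3\times S^3$, $S^2\times S^4$, $S^2\times\CP^2$ and $S^2\times S^2\times S^2$. The first two appear in Table \ref{models}. Each of the others has the form $S^m\times X$ with $X$ homogeneous, and $\SO(m)\times\operatorname{Isom}(X)_0$ acts on it with cohomogeneity one.

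The fibers in (ii), (iii) and (iv) are
\[
F=S(\C\oplus\R^3),\qquad F=\PP(\C\oplus\C^2),\qquad F=S(\C\oplus\R).
\]
Let $S^1$ act on the first summand, and let $A=\SO(3)$, $\SU(2)$ and $\set{1}$, respectively, act on the second. In each case $F/(S^1\times A)$ is an interval. The structure group reduces to this circle. In (iv) that is the hypothesis. In (ii) and (iii) the bundle is determined by the homotopy class of its clutching loop, and $\pi_1(S^1)$ maps onto $\pi_1(\SO(5))$ and $\pi_1(\PU(3))$. So the total space is $Q\times_{S^1}F$ for a principal circle bundle $Q$ over $B=S^2$, $S^2\times S^2$ or $\CP^2$.

Every circle bundle over $B$ is a tensor product of powers of Hopf bundles. Hence the transitive action on $B$ of $J=\SU(2)$, $\SU(2)\times\SU(2)$ or $\SU(3)$ lifts to an action on $Q$ commuting with $S^1$. The group $J\times S^1\times A$ then acts on $Q\times_{S^1}F$, and its orbit space is the interval $F/(S^1\times A)$. This completes the proof of Theorem \ref{main}. \qed

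\end{document}
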